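\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ri}{\mathcal O}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf G}
\newcommand{\solid}{{\scalebox{0.5}{$\square$}}}
\newcommand{\Dh}{\D_{\hat\solid}}
\newcommand{\Div}{\mathrm{Div}^1}
\newcommand{\dimtrg}{\mathrm{dim.trg}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
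\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Residues and the $6$-functor formalism on the Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Ansch\"utz--Le Bras--Mann on the $6$-functor formalism $\D_{[0,\infty)}(-)$, starting from the same descent theorem as they do. Proper base change is deduced directly from finite \'etale cohomological dimension. The cohomological smoothness of smooth morphisms over $\Q_p$ and of $\Spd(\Q_p)/\varphi^\Z$, together with both dualizing complexes, follows by pairing a Kummer class with a residue on the projective line in characteristic $p$.
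\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Geometric and arithmetic duality from one residue}

Fix a prime $p$. The pro-\'etale $\Q_p$-cohomology of rigid spaces does not satisfy Poincar\'e duality in the naive sense. Ansch\"utz, Le Bras and Mann \cite{ALM} showed that duality is restored if cohomology takes values in solid quasi-coherent sheaves on the spaces
\[
 \Y_S=\Y_{[0,\infty),S}=\Spa W(R^+)\setminus V([\varpi]),
\]
where $S=\Spa(R,R^+)$ is perfectoid of characteristic $p$ with pseudo-uniformizer $\varpi$. These sheaves form a $6$-functor formalism in which smooth rigid spaces, and also $\Spd\Q_p$, are cohomologically smooth. In \cite{ALM} both facts are proved by computing the $\Z_p$-cohomology of perfectoid rings up to almost isomorphism. For $\Spd\Q_p$ this takes delicate estimates on annuli. The following example suggests how to avoid these computations.

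\begin{example}
Let $\bG$ be the multiplicative group in characteristic $p$, viewed as a v-sheaf, with coordinate $T$. The rigid multiplicative group over $\mathbb C_p$ is the quotient of $\bG_{\mathbb C_p^\flat}$ by the translation action of $\Z_p(1)$. The diamond $\Spd\Q_p$ is the quotient of the open subspace $\{0<|T-1|<1\}\subset\bG$ by the action $T\mapsto T^\gamma$ of $\Z_p^\times$. Translations fix the form $dT/T$, and $T\mapsto T^\gamma$ multiplies it by $\gamma$. So the residue against $dT/T$ should give a trace map on both quotients, and in the second case it predicts the cyclotomic twist.
\end{example}

In both cases the diagonal is a divisor, so Kummer theory gives it a cycle class. Smoothness then amounts to one statement: the trace of the class of a point is a unit.

\subsection{Main result}

Put $\Div=\Spd\Q_p/\varphi^\Z$. Call a perfectoid space of characteristic $p$ \emph{admissible} if it has a map of finite $\dimtrg$ to a totally disconnected perfectoid space. We recall lpbc maps in Definition~\ref{def:bounded}. The following is \cite[Theorem 1.2.1]{ALM}.

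\begin{theorem}\label{thm:main}
There are a class $E$ of maps of small v-stacks and a $6$-functor formalism $\D=\D_{[0,\infty)}$ on small v-stacks, with $!$-functors for the maps in $E$, such that:
\begin{enumerate}[(i)]
\item $E$ contains the lpbc maps and is $!$-local on source and target. Membership in $E$ can be tested after pullback to the spatial diamonds that map to a strictly totally disconnected space.
\item $\D$ is a hypercomplete v-sheaf with values in $\mathrm{Pr}^L$.
\item $\D(S)=\Dh(\Y_S)$ for admissible $S$, compatibly with pullback.
\item \'Etale maps are cohomologically \'etale, and proper lpbc maps are cohomologically proper.
\item A smooth morphism $f$ of analytic adic spaces over $\Q_p$ is cohomologically smooth. If it has pure dimension $d$, then $\omega_f=f^!1\cong1(d)[2d]$.
\item $\Div\to\Spd\F_p$ is cohomologically smooth and cohomologically proper. Its dualizing complex is $1(1)[2]$, where $1(1)=\Z_p(1)\otimes_{\Z_p}\ri$ is the line bundle of the cyclotomic character.
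\end{enumerate}
\end{theorem}

\begin{remark}
Our $E$ is the class of $\D_{[0,\infty)}$-$!$-able maps of \cite[Definition 4.3.4]{ALM}. The theorem is stated there for the $!$-able maps of \cite[Definition 4.3.6]{ALM}. By definition these form a subclass, chosen to allow a comparison with an auxiliary formalism. Restricting $\D$ to that subclass gives the original statement.
\end{remark}

\begin{remark}[What is assumed]
Like \cite{ALM}, we take as given the theory of $\Dh$ with its descent theorem \cite{AM}, the geometry of diamonds, and the abstract theory of $6$-functor formalisms \cite{HM}. We do not reprove the descent theorem, which itself builds on \cite{Man}. The short deduction of (ii) and (iii) from it, and the formal extension to stacks in \S\ref{sec:six}, follow \cite{ALM}. The remaining arguments are different, and no result of \cite{ALM} is used.

In particular we do not need a $6$-functor formalism for $\ri^{+a}$ or $\ri^{+a}/\varpi$, the comparison of two notions of boundedness, generation by complete objects, or descent of $6$-functor formalisms in the coefficients. For (v) and (vi) we do not need almost dualizability, estimates on annuli, the Riemann--Hilbert equivalence, deformation to the normal cone, or the cohomology of rank one $(\varphi,\Gamma)$-modules. The one additional input is the Brauer group of a $p$-adic field.
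\end{remark}

\begin{remark}[Related work]
The criterion for smoothness by a trace and a cycle class is due to Zavyalov \cite{Zav}, who applied it with Kummer classes to $\ri^{+a}/p$-coefficients. Li, Nizio\l, Reinecke and Zavyalov \cite{LNRZ} use \'etale traces and cycle classes to give a simple proof of duality for perfect complexes on the Fargues--Fontaine curve along smooth proper maps. These are the works closest to ours. Neither treats $\D_{[0,\infty)}$ or the smoothness of $\Spd\Q_p$. Analogues of (vi) with $\Q_p$-coefficients, for locally analytic stacks, are proved in \cite{Mik} and \cite[Theorem 6.5.4]{ALRS}. A variant of the formalism for light, partially proper objects is constructed in \cite[\S4.4]{ABLRS}.

Several other ideas are borrowed. The residue as a trace for local duality goes back to Herr \cite{Her}, and Fargues \cite{Far} related the class of a point of the curve to the Brauer group. Section~\ref{sec:proper} uses descendability \cite{Mat,BS}, and its passage to filtered colimits is modelled on weak descendability in \cite{Man}. Proving independence of coordinates by connectedness is an idea from \cite[Expos\'e XVIII]{SGA4}.
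\end{remark}

\paragraph{Plan of the paper.}
Section~\ref{sec:recall} states the foundational results that we use. Section~\ref{sec:formalism} constructs $\D$ and a functor $\rho$ from overconvergent $\Z_p$-sheaves to $\D$, and proves (i)--(iv). Section~\ref{sec:smooth} uses $\rho$ again to construct cycle classes, defines the residue, and proves (v) and (vi).

\paragraph{Notations and conventions.}
Categories are $\infty$-categories, functors are derived, and a cut-off cardinal is fixed as in \cite{AM}. We write $H^k(X,M)=\pi_0\Hom(1,M[k])$ for $M\in\D(X)$. A geometric point is a map from $\Spa C=\Spa(C,\ri_C)$, with $C$ algebraically closed. Inequalities defining annuli are imposed at rank one generalizations, so that closed annuli are closed sub-v-sheaves. A morphism of adic spaces is smooth if it is locally \'etale over a relative polydisc.

\section{Recollections}\label{sec:recall}

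\subsection{Modified solid modules}

Ansch\"utz and Mann attach to a stably uniform analytic adic space $V$ a presentably symmetric monoidal stable category $\Dh(V)$, which satisfies analytic descent. For $V=\Spa(B,B^+)$ it equals $\Mod_B\Dh(B^\circ,B^+)$, where $\Dh(B^\circ,B^+)$ arises from solid modules by adically completing the compact generators. In this case it is compactly generated, and the forgetful functor to condensed $B$-modules is conservative.

\begin{proposition}[{\cite[2.12, 2.21, 2.35, 2.37]{AM}}]\label{prop:solid}
\leavevmode
\begin{enumerate}[(a)]
\item Right-bounded complete objects of $\Dh(B^\circ,B^+)$ are stable under tensor products and adic base change.
\item If $\Spa(B',B'^+)\to\Spa(B,B^+)$ is proper, that is, $B'^+$ is the smallest ring of integral elements containing the image of $B^+$, then $\Dh(\Spa(B',B'^+))=\Mod_{B'}\Dh(\Spa(B,B^+))$.
\item Restriction to an open subspace is a categorical open immersion, obtained by base change from the one for $\D_\solid$. It has a fully faithful left adjoint satisfying base change and the projection formula.
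\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Theorem 1.1]{AM}}]\label{thm:AM}
There is a hypercomplete v-sheaf $Z\mapsto\Dh(\ri_Z)$ on perfectoid spaces over $\Z_p$ which agrees with $\Dh(Z)$, compatibly with pullback, whenever $Z^\flat$ is admissible.
\end{theorem}

\subsection{Bounded morphisms}

A qcqs diamond is \emph{prespatial} if it contains a spatial subdiamond with the same rank one points \cite[Definition 3.1]{GHW}.

\begin{definition}\label{def:bounded}
A map of small v-stacks is \emph{$p$-bounded} \cite[Definition 3.7]{AM} if it is locally separated and representable in prespatial diamonds, has finite $\dimtrg$ over each prespatial diamond, and over each strictly totally disconnected space the maximal points of the source have uniformly bounded $p$-cohomological dimension. It is \emph{lpbc} if its pullback to any locally spatial diamond has locally spatial source and is, analytically locally, $p$-bounded and compactifiable.
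\end{definition}

\begin{proposition}[{\cite[\S3]{AM}, \cite[\S3]{GHW}}]\label{prop:bounded}
Qcqs quasi-pro-\'etale maps are $p$-bounded. The $p$-bounded maps are stable under composition and base change and, when separated, under canonical compactification. A spatial diamond that is $p$-bounded over a strictly totally disconnected space has finite cohomological dimension for \'etale $\F_p$-sheaves.
\end{proposition}

\begin{example}\label{ex:lpbc}
The maps $\mathbb G_{m,\Q_p}^\diamond/\varphi^\Z\to\Div$ and $\Div\to\Spd\F_p$ are lpbc, and so is the projective line over $\Spd\F_p$. Indeed, they are partially proper, representable in locally spatial diamonds and of $\dimtrg$ one. The last two are proper; for $\Div$ see \cite[II.1.21]{FS}. Over a strictly totally disconnected base, each is locally a perfectoid space or the quotient of one by a free action of $\Z_p$ (for $\Div$, use the cyclotomic $\Z_p$-extension). Fields of characteristic $p$ have $\mathrm{cd}_p\le1$, so all maximal points have $\mathrm{cd}_p\le2$.
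\end{example}

\section{Construction of the formalism}\label{sec:formalism}

\subsection{Descent}

\begin{definition}
For a small v-stack $X$ put $\D(X)=\varprojlim_{S\to X}\Dh(\Y_S)$, where $S$ runs through strictly totally disconnected perfectoid spaces.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii), (iii)]
Let $\Lambda$ be the completion of $\Z_p[p^{1/p^\infty}]$. The base change of $\Y_S$ to $\Lambda$ is perfectoid, and its tilt $S\times\Spd\Lambda$ is the perfect open unit disc over $S$ \cite[II.1.1]{FS}. By Proposition~\ref{prop:solid}(b) and Theorem~\ref{thm:AM},
\[
 \Mod_\Lambda\Dh(\Y_S)=\Dh(\ri_{S\times\Spd\Lambda})
\]
for admissible $S$. Since $\Mod_\Lambda$ commutes with limits, $\Mod_\Lambda\D(X)=\Dh(\ri_{X\times\Spd\Lambda})$ for all $X$. So the comparison functors in (ii) and (iii) become equivalences after applying $\Mod_\Lambda$. The map $\Z_p\to\Lambda$ splits as a map of solid modules. Hence $\Lambda$ is descendable, and $\Mod_\Lambda$ detects equivalences \cite[Proposition 3.45]{Mat}.
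\end{proof}

\begin{remark}\label{rem:functions}
Let $\ri^\flat$ be the structure sheaf in characteristic $p$. By definition of $\D$ we have $H^k(X,1)=0$ for $k<0$ and $H^k(X,1/p^m)=H^k(X_v,W_m\ri^\flat)$. A function on $\Y_S$ is determined by its expansion along $p=0$ \cite[\S5]{KL}. Thus
\[
 H^0(X,1)\subset W(\ri^\flat(X)),
\]
and a section is determined by its values in $W(C)$ at the geometric points of $X$.
\end{remark}

\subsection{Realization of overconvergent sheaves}

\begin{definition}
Let $\T(X)$ be the category of derived $p$-complete complexes $\mathcal F$ of abelian v-sheaves on $X$ such that, on every strictly totally disconnected $S\to X$, the complex $\mathcal F/p$ is pulled back from a bounded complex on $\pi_0S$. It carries the $p$-completed tensor product.
\end{definition}

We have $\T(X)=\varprojlim_{S\to X}\T(S)$. By the comparison of \'etale and v-cohomology \cite[\S14]{Sch}, global sections identify $\T(S)$ with the bounded derived $p$-complete complexes over the discrete ring $C(\pi_0S,\Z)$. If $u\colon U\to X$ is qcqs, separated and quasi-pro-\'etale, then each $U_S$ is strictly totally disconnected, and $\pi_0U_S$ commutes with base change. So $u_*\Z_p$ lies in $\T(X)$, with value $C(\pi_0U_S,\Z_p)$ on $S$.

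\begin{lemma}\label{lem:rho}
There is an exact symmetric monoidal functor $\rho\colon\T(X)\to\D(X)$, natural in $X$, which sends a $\Z_p$-local system $\mathbb L$ to $\mathbb L\otimes_{\Z_p}\ri$.
\end{lemma}

\begin{proof}
Let $S$ be strictly totally disconnected and $V=\Spa(B,B^+)\subset\Y_S$ open. Then $B^\circ$ is a $C(\pi_0S,\Z)$-algebra, and we put
\[
 \rho(N)|_V=\bigl(N\otimes_{C(\pi_0S,\Z)}B^\circ\bigr)^\wedge_{[\varpi]}\otimes_{B^\circ}B.
\]
As $p$ is topologically nilpotent in $B^\circ$, this formula is insensitive to $p$-completing $N$. By Proposition~\ref{prop:solid}(a) it is symmetric monoidal and commutes with pullback in $(S,V)$. Now pass to the limit over all $(S,V)$.
\end{proof}

\subsection{Proper maps}\label{sec:proper}

Call a map $f\colon Y\to X$ \emph{good} if, after every base change, $f_*$ preserves colimits and satisfies base change and the projection formula. It suffices to check this over strictly totally disconnected bases $S$ and for maps between them. Indeed, $\D(Y)=\varprojlim_{S\to X}\D(Y_S)$, and right adjoints that commute with the transition functors pass to the limit.

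Call $f$ \emph{affine proper} if each such $Y_S$ is an affinoid perfectoid space, proper and of finite $\dimtrg$ over $S$.

\begin{lemma}\label{lem:affine}
Affine proper maps are good. A proper quasi-pro-\'etale map $g$ is affine proper, and the natural map $\rho(g_*\Z_p)\to g_*1$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $g\colon Y\to S$ be affine proper, with $S$ strictly totally disconnected. Then $Y$ is admissible. Proposition~\ref{prop:solid}(b) gives $\D(Y)=\Mod_{g_*1}\D(S)$, where $g_*1$ is the algebra of functions on $\Y_Y$. This algebra commutes with base change in $S$. To see this we may tensor with $\Lambda$. Then all spaces are perfectoid, and their fibre products are given by derived completed tensor products. So $g$ is good.

If $g$ is proper and quasi-pro-\'etale, then $Y=S\times_{\pi_0S}\pi_0Y$ by \cite[Lemma 7.19]{Sch}. This is a cofiltered limit of finite disjoint unions of open and closed subsets of $S$. Over $V$, the algebra $g_*1$ is the corresponding completed colimit, which is $\rho(g_*\Z_p)|_V$.
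\end{proof}

We reduce general proper maps to this case by a statement in \'etale cohomology.

\begin{lemma}\label{lem:null}
Let $X_0$ be a spatial diamond on which all \'etale $\F_p$-sheaves have vanishing cohomology in degrees $\ge d$. Let $u\colon U\to X_0$ be the inverse limit of a sequence of qcqs separated \'etale surjections $u_m\colon U_m\to X_0$, and put $I=\fib(\Z_p\to u_*\Z_p)$. Then $I^{\otimes2d}\to\Z_p$ is null in $\T(X_0)$.
\end{lemma}

\begin{proof}
Put $I_m=\fib(\Z_p\to u_{m*}\Z_p)$. The kernel $K_m$ of the surjection $u_{m!}\Z/p^m\to\Z/p^m$ is a flat \'etale $\Z/p^m$-sheaf, and $I_m/p^m\to\Z/p^m$ is dual to the boundary map $\Z/p^m\to K_m[1]$. The $d$-th power of the boundary map lies in $H^d(X_0,K_m^{\otimes d})=0$. The map $I_m^{\otimes d}\to\Z/p^m$ factors through its dual, so it is null.

Since $I$ is the completed colimit of the $I_m$, we have
\[
 R\Hom(I^{\otimes k},\Z_p)=R\varprojlim_mR\Hom(I_m^{\otimes k},\Z/p^m)
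\]
for all $k$. Thus $I^{\otimes d}\to\Z_p$ lies in the $\varprojlim^1$-term of the Milnor sequence. The product of two such classes vanishes, as in \cite[Lemma 11.22]{BS}, because the Milnor filtration is multiplicative and $\varprojlim^2=0$.
\end{proof}

\begin{proposition}\label{prop:proper}
Proper $p$-bounded maps are good.
\end{proposition}

\begin{proof}
Let $f\colon X\to S$ be proper and $p$-bounded, with $S$ strictly totally disconnected. Choose a spatial $X_0\subset X$ with the same rank one points. Then $X$ is the canonical compactification of $X_0$ over $S$. By Proposition~\ref{prop:bounded}, the hypothesis of Lemma~\ref{lem:null} holds for some $d$.

By \cite[Proposition 11.24]{Sch} there is a cover $u\colon\varprojlim_iU_i\to X_0$ by a strictly totally disconnected space, where the $U_i\to X_0$ are qcqs separated \'etale surjections indexed by a directed set. Its compactification $g\colon X'\to X$ over $S$ is a proper quasi-pro-\'etale v-cover \cite[\S18]{Sch}. The terms of the \v Cech nerve of $g$ are compactifications of strictly totally disconnected spaces, hence affine proper over $S$. So $f_*$ is a totalization of colimit-preserving functors. In a compactly generated category, countable limits commute with $\omega_1$-filtered colimits. Working on affinoids of $\Y_S$, we see that $f_*$ preserves $\omega_1$-filtered colimits. The same holds after base change to any strictly totally disconnected $S'\to S$.

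Every map $\Spa(R,R^+)\to X$ restricts to a map $\Spa(R,R^\circ)\to X_0$, and on a strictly totally disconnected space $\T$ depends only on the idempotents of $R$. Hence restriction $\T(X)\to\T(X_0)$ is an equivalence, and it takes $g_*\Z_p$ to $u_*\Z_p$. For a countable directed set $\alpha$ of indices, let $I_\alpha\in\T(X_0)=\T(X)$ be the object that Lemma~\ref{lem:null} attaches to $\varprojlim_{i\in\alpha}U_i$. The sets $\alpha$ form an $\omega_1$-filtered poset, and adic completion commutes with $\omega_1$-filtered colimits. So Lemma~\ref{lem:affine} and the formula for $\rho$ give
\[
 J:=\fib(1\to g_*1)=\varinjlim_\alpha\rho(I_\alpha).
\]
Therefore $J^{\otimes2d}\to1$ is an $\omega_1$-filtered colimit of null maps $\rho(I_\alpha)^{\otimes2d}\to1$.

Now let $\Phi$ be an exact functor from $\D(X)$ to a compactly generated stable category. Assume that $\Phi$ preserves $\omega_1$-filtered colimits and kills the image of $g_*$. We claim that $\Phi=0$. The cofibre of $J\otimes M\to M$ is $g_*g^*M$, so $\Phi(J^{\otimes2d}\otimes M)\to\Phi(M)$ is an isomorphism. Any map from a compact object to $\Phi(M)$ therefore factors through one of the null maps $\Phi(\rho(I_\alpha)^{\otimes2d}\otimes M)\to\Phi(M)$. Hence $\Phi(M)=0$.

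Finally fix objects $M_k\in\D(X)$ and $N\in\D(S)$, and a map $h\colon S'\to S$ of strictly totally disconnected spaces. Writing $f',h'$ for the base changes of $f,h$, consider the maps
\[
 \bigoplus_kf_*(M\otimes M_k)\to f_*\Bigl(M\otimes\bigoplus_kM_k\Bigr),\quad
 f_*M\otimes N\to f_*(M\otimes f^*N),\quad
 h^*f_*M\to f'_*h'^*M.
\]
They are isomorphisms for $M$ in the image of $g_*$, since $g$ and $fg$ are good. Their cofibres, viewed as functors of $M$ and restricted to an affinoid of $\Y_S$ or $\Y_{S'}$, satisfy the assumptions on $\Phi$. So they vanish.
\end{proof}

\subsection{The six functors}\label{sec:six}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i), (iv)]
By Proposition~\ref{prop:bounded}, quasi-compact open immersions and proper $p$-bounded maps form a suitable decomposition of the class of compactifiable $p$-bounded maps of small v-sheaves. Pullback has a left adjoint for the former, by Proposition~\ref{prop:solid}(c) and passage to the limit. It has a colimit-preserving right adjoint for the latter, by Proposition~\ref{prop:proper}. Both adjoints satisfy base change and the projection formula. By \cite[Proposition 3.3.3, Corollary 3.3.5]{HM} they are the $!$-pushforwards of a $6$-functor formalism.

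Restrict it to the category $\mathcal C$ of spatial diamonds that map to a strictly totally disconnected space. This is a basis of the v-topology. The extension theorem \cite[Theorem 3.4.11]{HM} extends the formalism to small v-stacks, for a class $E$ that is $!$-local on source and target and can be tested over $\mathcal C$. Open covers are universal $!$-covers \cite[Lemma 4.7.1]{HM}, so $E$ contains the lpbc maps. This proves (i).

Cohomological \'etaleness is local on source and target \cite[Lemma 4.6.3]{HM}. Over a strictly totally disconnected base, an \'etale map is locally a quasi-compact open immersion, and these are cohomologically \'etale by construction. A proper lpbc map $f$ becomes a proper $p$-bounded map in $\mathcal C$ after pullback to any object of $\mathcal C$, and there it is cohomologically proper by construction. Once the diagonal of $f$ is cohomologically proper, there is a natural map $f_!\to f_*$, and it suffices to show that this is an isomorphism \cite[Lemma 4.6.4]{HM}. This can be checked over $\mathcal C$, as both sides commute with base change. Apply this first to the diagonal and then to $f$.
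\end{proof}

\section{Cohomological smoothness}\label{sec:smooth}

\subsection{Orientations}

Let $f\colon X\to S$ be a separated lpbc map, with diagonal $\Delta$ and projections $p_1,p_2\colon X\times_SX\to X$. Let $L\in\D(X)$ be invertible.

\begin{definition}
A map $c\colon\Delta_!1\to p_2^*L$ is an \emph{orientation} if $f$ is cohomologically smooth and the adjoint map $1\to\Delta^!p_2^*L$ is an isomorphism. For any $c$ and any $t\colon f_!L\to1$, let $\langle t,c\rangle\in H^0(X,1)$ be the composite
\[
 1=p_{1!}\Delta_!1\xrightarrow{\ c\ }p_{1!}p_2^*L=f^*f_!L\xrightarrow{\ t\ }1.
\]
\end{definition}

If $e\colon U\to X$ is separated and \'etale, we restrict $c$ to $U$ by taking the component of $(e\times e)^*c$ on the open and closed subspace $U\subset U\times_XU$.

Part (c) of the next lemma is the criterion of \cite{Zav}, with only one of the two triangle identities. The reduction to one identity is a variant of a classical idempotent argument \cite[Tag 02CX]{Ker}. We need it because our cycle class on $\Div\times\Div$ is not visibly symmetric.

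\begin{lemma}\label{lem:orientation}
\leavevmode
\begin{enumerate}[(a)]
\item An orientation induces an isomorphism $\omega_f\cong L$.
\item Whether $c$ is an orientation can be checked after base change along a v-cover of $S$, and after restriction along a separated \'etale surjection $U\to X$.
\item If $\langle t,c\rangle$ is a unit for some $t$, then $c$ is an orientation.
\end{enumerate}
\end{lemma}

\begin{proof}
In the $2$-category of kernels over $S$ \cite[\S4]{HM}, the objects $1$ and $L$ of $\D(X)$ define morphisms $F\colon X\to S$ and $G\colon S\to X$. We have $\id_X=\Delta_!1$, $GF=p_2^*L$ and $FG=f_!L$. The map $f$ is cohomologically smooth exactly when $F$ has a right adjoint given by an invertible object of $\D(X)$, which is then $\omega_f$.

Suppose this holds, with unit $c_0$. By adjunction $c=p_2^*\theta\circ c_0$ for a unique $\theta\colon\omega_f\to L$, and $\theta$ commutes with base change in $S$. The adjoint of $c_0$ is the isomorphism $1=\Delta^!p_1^!1=\Delta^!p_2^*\omega_f$, and $\Delta^!p_2^*\theta=\Delta^!1\otimes\theta$. So $c$ is an orientation if and only if $\theta$ is an isomorphism. This proves (a). It also proves (b), since smoothness is v-local on the target and \'etale local on the source \cite[Lemmas 4.5.7, 4.5.8]{HM}, and since $e^*\Delta^!=\Delta_U^!(e\times e)^*$.

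For (c), put $a=(tF)\circ(Fc)=\langle t,c\rangle$ and $b=(Gt)\circ(cG)$. Both lie in $H^0(X,1)$, as $L$ is invertible. After rescaling $c$ by a unit we may assume $a=1$. The interchange law gives
\[
 (bF)\circ c=(GtF)\circ(cGF)\circ c=(GtF)\circ(GFc)\circ c=(Ga)\circ c=c.
\]
This says that $p_2^*b\cdot c=c$. The functions $p_1^*b$ and $p_2^*b$ act in the same way on $\Delta_!1$, so also $p_1^*b\cdot c=c$. Pairing with $t$ gives $b=1$. Thus $c$ and $t$ are the unit and counit of an adjunction between $F$ and $G$.
\end{proof}

\subsection{Supports and cycle classes}

Let $i\colon Z\to X$ be a closed immersion with open complement $w$. For $M\in\D(X)$ put $M_Z=\fib(M\to w_*w^*M)$. This is the universal object over $M$ that vanishes off $Z$. The groups $H^k_Z(X,M)=H^k(X,M_Z)$ depend only on a neighbourhood of $Z$, and there are boundary maps
\[
 \partial\colon H^{k-1}(X\setminus Z,M)\to H^k_Z(X,M).
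\]
Since $\rho$ commutes with restriction, it induces maps $H^k_Z(X_v,\mathcal F)\to H^k_Z(X,\rho\mathcal F)$ compatible with $\partial$. We use the same symbol for a class and for its image.

Let $f\colon X\to S$ be separated and lpbc. Call $Z$ \emph{bounded} if it has an open neighbourhood $V$ contained in a closed $Z'\subset X$ that is proper over $S$. Then $f_!N\to f_*N$ is an isomorphism for every $N$ vanishing off $Z$. Indeed, the $!$- and $*$-extensions of $N|_V$ agree along both $V\subset X$ and $V\subset Z'$, as one sees on $V$ and on the complement of $Z$. Through $f_*M_Z=f_!M_Z\to f_!M$, any map $t\colon f_!M[k]\to1$ therefore induces functionals
\[
 t\colon H^k_Z(X,M)\to H^0(S,1),\qquad t\colon H^k_Z(X,M/p^m)\to H^0(S,1/p^m).
\]
The transformation $f_!\to f_*$ respects composition. So these functionals are compatible with enlarging $Z$, with open immersions, and with proper pushforward.

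\begin{construction}[Cycle classes]\label{con:cycle}
An $S$-point of $\Div$ is a degree one divisor $D$ on the Fargues--Fontaine curve of $S$ \cite[\S II.1]{FS}. Let $\ri^\sharp$ be the v-sheaf $(S,D)\mapsto\ri(D)$ on $\Div$, and let $X$ be a small v-stack over $\Div$. The Kummer sequences for $\ri^{\sharp\times}$ define $\Z_p(1)$ and a map $\kappa\colon\ri^{\sharp\times}\to\Z_p(1)[1]$.

An $\ri^\sharp$-line bundle with a section that is invertible off $Z$ has a class in $H^1_Z(X_v,\ri^{\sharp\times})$. Applying $\kappa$ gives its cycle class
\[
 \cl\in H^2_Z(X_v,\Z_p(1))=\pi_0\Hom_{\T(X)}(i_*\Z_p,\Z_p(1)[2]).
\]
The equality comes from the exact sequences $0\to w_!\Z/p^m\to\Z/p^m\to i_*\Z/p^m\to0$. For the trivial bundle with section $\xi$ we have $\cl=\partial\kappa(\xi)$. By Lemma~\ref{lem:affine} we obtain a map
\[
 \rho(\cl)\colon i_*1\to1(1)[2].
\]
\end{construction}

We will apply this to the diagonal in $X\times_SX$, mapping to $\Div$ through $p_2$. This gives a map $c=\rho(\cl)$ with $L=1(1)[2]$. A geometric point $s$ of $X$ defines a section of the fibre $X_C$. Let $\cl(s)\in H^2_s(X_{C,v},\Z_p(1))$ be the pullback of $\cl$ along $s\times\id$. Base change gives
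\begin{equation}\label{eq:value}
 s^*\langle t,c\rangle=t(\cl(s))\in W(C)
\end{equation}
whenever the image of the section is bounded, as it will be in our examples.

\subsection{The residue}

Let $\tau\colon\bP\to\Spd\F_p$ be the v-sheaf $S\mapsto\mathbb P^1(S)$, with coordinate $T$. Let $j\colon\bG\to\bP$ be the complement of $e\colon\{0,\infty\}\to\bP$. For an open $U\subset\bG_S$ write $\Gamma_c(U)\in\D(S)$ for the $!$-pushforward of $1$.

\begin{lemma}\label{lem:res}
There is a map $\res\colon\Gamma_c(\bG)[1]\to1$ in $\D(\Spd\F_p)$ with the following properties.
\begin{enumerate}[(a)]
\item Over any base $S$, it is invariant under pullback along $T\mapsto\zeta T^n$, for $\zeta\in\ri^\flat(S)^\times$ and $n\ge1$.
\item If $Z\subset\bG_C$ is bounded and $h\in H^0(\bP_C\setminus Z,1/p^m)$, then $\res(\partial h)=h(\infty)-h(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show $\tau_*1=1$. By base change we may work over an affinoid $\Spa(B,B^+)\subset\Y_S$, with $S$ strictly totally disconnected. With $u=[T]$, the standard cover of $\bP_S$ computes $\tau_*1$ as the fibre of
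\[
 B\langle u^{1/p^\infty}\rangle\oplus B\langle u^{-1/p^\infty}\rangle\to B\langle u^{\pm1/p^\infty}\rangle.
\]
This map is split surjective with kernel $B$.

Put $Q=\fib(1\to e_*1)$. Then $j^*Q=1$ and $\tau_*Q[1]=\operatorname{cofib}(1\to1\oplus1)\cong1$. We define $\res$ by applying $\tau_*[1]$ to the counit $j_!1\to Q$.

The maps in (a) extend to endomorphisms of $\bP_S$ that preserve $\bG_S$ and fix $0$ and $\infty$. Pullback along them acts compatibly on $\tau_*j_!1$ and $\tau_*Q$. It is the identity on $\tau_*e_*1=1\oplus1$, hence on its split quotient $\tau_*Q[1]$. This proves (a).

For (b), let $w$ be the inclusion of $\bP_C\setminus Z$. The composite $1_Z\to j_!1\to Q$ is the map on fibres induced by $w_*1\to e_*1$, because $1_Z\to1$ lifts uniquely to $Q$. So it sends $\partial h$ to the class of $(h(0),h(\infty))$.
\end{proof}

For open $U\subset\bG_S$ we also write $\res$ for the composite $\Gamma_c(U)[1]\to\Gamma_c(\bG_S)[1]\to1$.

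\begin{construction}[Traces]\label{con:trace}
Let $f\colon X\to S$ be separated and lpbc, with a map $X\to\Div$. Suppose given a torsor $q\colon\widetilde X\to X$ under $\gamma^{\Z_p}\cong\Z_p$, an open immersion $\widetilde X\subset\bG_S$ over $S$, and a basis $\varepsilon$ of $q^*\Z_p(1)$. Assume that, for some integer $n$,
\begin{equation}\label{eq:invariance}
 \gamma^*\varepsilon=n\varepsilon,\qquad\res\circ\,n\gamma^*=\res\quad\text{on }\Gamma_c(\widetilde X)[1].
\end{equation}
The sequence $0\to\Z_p\to q_*\Z_p\xrightarrow{\gamma^*-1}q_*\Z_p\to0$ is exact. Twisting it by $\Z_p(1)$ and applying $\rho$ gives a triangle
\[
 1(1)\to q_*1\xrightarrow{n\gamma^*-1}q_*1\xrightarrow{\ \delta\ }1(1)[1].
\]
We have $f_!q_*1=\Gamma_c(\widetilde X)$. By \eqref{eq:invariance} we can choose a map $t\colon f_!1(1)[2]\to1$ with $t\circ\delta=\res$. Over a geometric point of $S$, and for bounded $Z\subset X_C$, it satisfies
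\begin{equation}\label{eq:trace}
 t(\partial\delta h)=\pm\res(\partial h)\qquad\text{for }h\in H^0(\widetilde X_C\setminus q^{-1}Z,1/p^m).
\end{equation}
The sign comes from exchanging two boundary maps and will play no role.
\end{construction}

Below, $Z$ is a closed annulus whose complement consists of an inner part $X_-$ and an outer part $X_+$. We write $(0,\alpha)$ for the class that is $0$ on $X_-$ and $\alpha$ on $X_+$, and likewise on $\widetilde X_C$. We also use that $1+y$ has a $p^m$-th root, given by the binomial series, wherever $|y|<|p|^{m+1}$.

\subsection{Smooth morphisms of adic spaces}

For an analytic adic space $X$ over $\Q_p$ write $X_\varphi=X^\diamond/\varphi^\Z$, a v-stack over $\Div$. Let $z$ be the coordinate of the rigid multiplicative group $\Gm$ over $\Q_p$.

\begin{proposition}\label{prop:torus}
The map $(\Gm)_\varphi\to\Div$ is cohomologically smooth with dualizing complex $1(1)[2]$.
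\end{proposition}

\begin{proof}
The function $p_2^*z-p_1^*z$ cuts out the diagonal. We show that the resulting map $c=\rho(\cl)$ is an orientation. By Lemma~\ref{lem:orientation}(b) we may base change to $S=\Spd\mathbb C_p$. Let $X$ be the base change of the source, and choose a basis $\varepsilon$ of $\Z_p(1)\subset\mathbb C_p^{\flat\times}$. The map $q\colon\bG_S\to X$, $T\mapsto T^\sharp$, is a $\Z_p$-torsor with generator $\gamma\colon T\mapsto\varepsilon T$. Lemma~\ref{lem:res}(a) gives \eqref{eq:invariance} with $n=1$, and hence a trace $t$. Since $q$ is the torsor of $p$-power roots of $z$, we have $\kappa(z)=\pm\delta(1)$.

Let $s$ be a geometric point, given by $z=b$. Fix $m\ge1$ and let $Z\subset X_C$ be the annulus $|p|^{m+1}\le|z/b|\le|p|^{-m-1}$. On $X_-$ the function $z-b=-b(1-z/b)$ is a $p^m$-th power. On $X_+$ it is $z$ times a $p^m$-th power. So, modulo $p^m$ and with supports in $Z$,
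\[
 \cl(s)=\partial\kappa(z-b)=\partial(0,\kappa(z)).
\]
By \eqref{eq:trace} and Lemma~\ref{lem:res}(b), we get $t(\cl(s))=\pm\res(\partial(0,1))=\pm1$ in $W_m(C)$. This holds for all $m$ and $s$. Hence $\langle t,c\rangle^2=1$ by \eqref{eq:value} and Remark~\ref{rem:functions}, and Lemma~\ref{lem:orientation} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(v)]
Let $f\colon X'\to X$ be smooth of pure dimension $d$. We treat $f_\varphi\colon X'_\varphi\to X_\varphi$, of which $f^\diamond$ is a base change. The space $X'$ is covered by opens $U$ with \'etale charts $z\colon U\to\mathbb G^d_{m,X}$. So $f_\varphi$ is cohomologically smooth by Proposition~\ref{prop:torus}. Fix an isomorphism between the dualizing complex of $(\Gm^d)_\varphi\to\Div$ and $1(d)[2d]$. Each chart then gives an isomorphism
\[
 \theta_z\colon\omega_{f_\varphi}|_{U_\varphi}\cong1(d)[2d],
\]
compatibly with shrinking $U$ and with base change in $X$. As $1$ has no negative cohomology, these isomorphisms glue once we know that $\theta_z=\theta_{z'}$ for any two charts on the same $U$.

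The ratio $\theta_{z'}/\theta_z$ lies in
\[
 H^0(U_\varphi,1)\subset W(\ri^\flat(U^\diamond))^{\varphi=1}=C(|U|,\Z_p).
\]
We show that it equals $1$ at each geometric point $x$. After base change, $U$ is a smooth rigid space over an algebraically closed field and $x$ is a rational point. Consider
\[
 z_\lambda=(1-\lambda)z+\lambda z'\qquad\text{on }U\times\mathbb A^1.
\]
Let $V\subset U\times\mathbb A^1$ be the open subspace where the components of $z_\lambda$ and its Jacobian determinant with respect to $z$ are invertible. Both $z$ and $z_\lambda$ are charts for $V\to\mathbb A^1$. The ratio $\theta_{z_\lambda}/\theta_z$ is a continuous function $|V|\to\Z_p$. It equals $1$ at $(x,0)$ and $(\theta_{z'}/\theta_z)(x)$ at $(x,1)$. The fibre of $V$ over $x$ is the complement of finitely many points in $\mathbb A^1$, so it is connected and the function is constant on it.
\end{proof}

\subsection{The arithmetic case}

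Let $K=\Q_p(\zeta_{2p})$, with uniformizer $\pi$, and let $K_\infty$ be the completed cyclotomic extension. Its Galois group over $K$ is $1+2p\Z_p\cong\Z_p$. Let $\gamma$ be the generator corresponding to the integer $n=1+2p$. Choose a basis $\varepsilon$ of $\Z_p(1)$ over $K_\infty$, and put $T=\varepsilon\in K_\infty^\flat$ and $x=T-1$. Then $K_\infty^\flat=\F_p(\!(x^{1/p^\infty})\!)$, so that
\[
 \Spd K_\infty=\{0<|x|<1\}\subset\bG,\qquad\gamma^*T=T^n.
\]
We identify $\mu_p$ with $\F_p$ over $K$ by means of $\varepsilon$. From local class field theory \cite[Chapters XIII, XIV]{Ser} we use that $H^2(K,\mu_p)=\mathrm{Br}(K)[p]$ has order $p$ and is generated by $\kappa(\pi)\cup\chi$, for any nonzero unramified $\chi\in H^1(K,\F_p)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(vi)]
Cohomological properness follows from (iv) and Example~\ref{ex:lpbc}. Let $D_1,D_2$ be the universal divisors over $\Div\times\Div$. Then $\ri(D_1)|_{D_2}$ is a $p_2^*\ri^\sharp$-line bundle whose canonical section vanishes exactly on the diagonal. It suffices to show that the resulting map $c=\rho(\cl)$ is an orientation. By Lemma~\ref{lem:orientation}(b) we may check this for
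\[
 X=\Spd K\times S\longrightarrow S=\Spd\overline{\F}_p.
\]
Put $\widetilde X=\Spd K_\infty\times S\subset\bG_S$.

\emph{Step 1: the trace.}
As $n$ is prime to $p$, the preimage of $\widetilde X$ under the endomorphism $T\mapsto T^n$ of $\bG_S$ is the disjoint union of the $n$ translates $\zeta\widetilde X$, for $\zeta\in\mu_n(\overline{\F}_p)$. On $\zeta\widetilde X$ this endomorphism is translation by $\zeta^{-1}$ followed by $\gamma$. The residue is invariant under $T\mapsto T^n$ and under translations, by Lemma~\ref{lem:res}(a). Hence
\[
 \res=\sum_{\zeta\in\mu_n}\res\circ\,\gamma^*=\res\circ\,n\gamma^*\qquad\text{on }\Gamma_c(\widetilde X)[1].
\]
So Construction~\ref{con:trace} provides a trace $t$. Put $a=\langle t,c\rangle$.

We have $X=\Spd\breve K$, where $\breve K$ is the completed maximal unramified extension of $K$. By the Ax--Sen--Tate theorem, $\ri^\flat(X)=\varprojlim_{y\mapsto y^p}\breve K=\overline{\F}_p$. So $H^0(X,1)=W(\overline{\F}_p)$ by Remark~\ref{rem:functions}. By Lemma~\ref{lem:orientation}(c), it remains to show that $a\ne0$ modulo $p$.

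\emph{Step 2: moving the cycle class to the boundary.}
Fix a geometric point $\Spa C\to S$. Then $X_C$ is the diamond of $\Y_{\Spa C}\times_{\Z_p}K$. For $b\in C$ with $0<|b|<1$, the function $\pi-[b]$ cuts out an untilt of $C$ over $K$, and thus a section $s_b$ of $X_C$ \cite[\S II.1]{FS}. The space $\Y_{\Spa C}\times_{\Z_p}K$ is \'etale over the Fargues--Fontaine curve. Hence $\pi-[b]$ is a local equation at $s_b$ for the pullback of the corresponding divisor on the curve, and $\cl(s_b)=\partial\kappa(\pi-[b])$. Since $a$ is a constant, \eqref{eq:value} gives $t(\cl(s_b))=a$ for every $b$.

Normalize absolute values on $X_C$ so that $|[b]|=|b|$ for all $b$. Then $|p|$ is a radius function with values in $(0,1)$, and $|x|=|p|^{p/(p-1)}$ on $\widetilde X_C$. Fix $b$ and an integer $l>2[K:\Q_p]$ prime to $p$, and put
\[
 \xi=\pi^l-[b]^l=\prod_{\zeta\in\mu_l(C)}(\pi-[\zeta b]).
\]
Let $Z=\{r_1\le|p|\le r_2\}$, with $r_1$ close to $0$ and $r_2$ close to $1$. As $|\pi|^{[K:\Q_p]}=|p|$, we have $|\pi^l/[b]^l|<|p|^2$ on $X_-$ and $|[b]^l/\pi^l|<|p|^2$ on $X_+$. Both $-1$ and $[b]$ are $p$-th powers. So $\kappa(\xi)=(0,l\kappa(\pi))$ modulo $p$ on the complement of $Z$. Applying $t\circ\partial$ gives $la=l\,t(\partial(0,\kappa(\pi)))$ in $C$. Therefore
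\[
 a\bmod p=r(\kappa(\pi)),\qquad\text{where}\quad r\colon H^1(\Spd K,\ri^\flat)\to C,\quad r(\alpha)=t(\partial(0,\alpha)).
\]
The additive map $r$ does not depend on the annulus $Z$.

\emph{Step 3: the Brauer group.}
We have $H^1(\Spd K_\infty,\ri^\flat)=0$. So every class in $H^1(\Spd K,\ri^\flat)$ has the form $\delta h$ with $h\in K_\infty^\flat$, and by \eqref{eq:trace}
\[
 r(\delta h)=\pm\res(\partial(0,h)).
\]
The $C$-linear automorphism $T\mapsto T^p$ preserves $\widetilde X_C$ and its two ends, and it pulls $h$ back to $h^p$. Thus $r\circ\varphi=r$ by Lemma~\ref{lem:res}(a). Moreover $r\ne0$. Indeed, $(0,1/x)$ extends to $\bP_C\setminus q^{-1}Z$, whose outer part contains $T=0$ and $T=\infty$, and Lemma~\ref{lem:res}(b) gives $\res(\partial(0,1/x))=0-(-1)=1$.

So $r$ is a nonzero map on the cokernel of $\varphi-1$ on $H^1(\Spd K,\ri^\flat)$. The Artin--Schreier sequence embeds this cokernel in $H^2(K,\F_p)$. Its boundary map is linear over $H^*(K,\F_p)$ up to sign, so it sends $\kappa(\pi)$ to $\pm\kappa(\pi)\cup\chi$, where $\chi$ is the class of the cover $y^p-y=1$. This cover is the unramified extension of degree $p$, because $K$ has residue field $\F_p$. Hence $\kappa(\pi)\cup\chi$ generates $H^2(K,\F_p)$, and $\kappa(\pi)$ generates the cokernel. It follows that $r(\kappa(\pi))\ne0$, so $a$ is a unit.
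\end{proof}

\begin{thebibliography}{ABLRS}

\bibitem[ABLRS]{ABLRS} J. Ansch\"utz, G. Bosco, A.-C. Le Bras, J. E. Rodr\'iguez Camargo and P. Scholze, \emph{Analytic de Rham stacks of Fargues--Fontaine curves}, arXiv:2510.15196.

\bibitem[ALM]{ALM} J. Ansch\"utz, A.-C. Le Bras and L. Mann, \emph{A $6$-functor formalism for solid quasi-coherent sheaves on the Fargues--Fontaine curve}, arXiv:2412.20968.

\bibitem[ALRS]{ALRS} J. Ansch\"utz, A.-C. Le Bras, J. E. Rodr\'iguez Camargo and P. Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

\bibitem[AM]{AM} J. Ansch\"utz and L. Mann, \emph{Descent for solid quasi-coherent sheaves on perfectoid spaces}, arXiv:2403.01951.

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[Far]{Far} L. Fargues, \emph{$G$-torseurs en th\'eorie de Hodge $p$-adique}, Compos. Math. 156 (2020).

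\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GHW]{GHW} D. Gulotta, D. Hansen and J. Weinstein, \emph{An enhanced six-functor formalism for diamonds and v-stacks}, arXiv:2202.12467.

\bibitem[Her]{Her} L. Herr, \emph{Une approche nouvelle de la dualit\'e locale de Tate}, Math. Ann. 320 (2001).

\bibitem[HM]{HM} C. Heyer and L. Mann, \emph{$6$-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[Ker]{Ker} J. Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem[KL]{KL} K. S. Kedlaya and R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[LNRZ]{LNRZ} S. Li, W. Nizio\l, E. Reinecke and B. Zavyalov, \emph{Poincar\'e duality for pro-\'etale $\mathbf Q_p$-local systems}, arXiv:2609.12110.

\bibitem[Man]{Man} L. Mann, \emph{A $p$-adic $6$-functor formalism in rigid-analytic geometry}, arXiv:2206.02022.

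\bibitem[Mat]{Mat} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[Mik]{Mik} Y. Mikami, \emph{Finiteness and duality of cohomology of $(\varphi,\Gamma)$-modules and the $6$-functor formalism of locally analytic representations}, arXiv:2504.01780.

\bibitem[Sch]{Sch} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Mathematics 305, Springer, 1973.

\bibitem[Zav]{Zav} B. Zavyalov, \emph{Poincar\'e duality in abstract $6$-functor formalisms}, arXiv:2301.03821.

\end{thebibliography}

\end{document}
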